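\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\title{The spectrum of $p$-groups of automorphisms\\ of algebraic curves in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a $p$-group $S$ acting faithfully on a curve of genus $\g\ge2$ and positive $p$-rank in characteristic $p\ge3$. Giulietti and Korchm\'aros showed that $|S|>\frac{p^2}{p^2-p-1}(\g-1)$ forces equality in Nakajima's bound $|S|\le\frac p{p-2}(\g-1)$, and they described the resulting curves. We extend their description to the whole range $|S|>\g-1$. Then, with no hypothesis on $|S|$, we find all the gaps in the set of ratios $(\g-1)/|S|$: its closure is
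$$\textstyle\{1-\frac1p-\frac1{p^a}\mid a\ge1\}\cup[1-\frac1p,\infty).$$
Every element of $\Z[1/p]$ from $2p-\frac52$ onwards is a ratio, and this threshold cannot be lowered below $p-\frac52$. Although the ratios are dense just below $1$, for $p\ge7$ the genera with $|S|>\g-1$ have density zero. For $p\ge23$ and almost all genera, $|S|<\frac{16}{p-20}(\g-1)$ whatever the $p$-rank. The main tools are an explicit infinite tower with bounded ramification and an inequality of Hasse--Arf type for arbitrary $p$-groups.
\end{abstract}

\section{Introduction}
Throughout, curves are projective, non-singular and irreducible over an algebraically closed field $\K$ of characteristic $p\ge3$. We denote by $\cX$ a curve of genus $\g\ge2$ and $p$-rank $\gamma$, and by $S$ a non-trivial $p$-subgroup of $\aut(\cX)$.

By the work of Stichtenoth \cite{sti} and Nakajima \cite{nak}, the order of $S$ is at most a constant multiple of $\g^2$, and
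\begin{equation}\label{naka}
|S|\le\textstyle\frac p{p-2}(\g-1)\qquad\text{if }\gamma>0.
\end{equation}
Groups whose order is close to the quadratic bound were studied by Lehr, Matignon and Rocher \cite{lm,mr}. Groups close to (\ref{naka}) were studied by Giulietti and Korchm\'aros \cite[Theorem 1.1]{gk}. Under the hypothesis
\begin{equation}\label{gkhyp}
|S|>\textstyle\frac{p^2}{p^2-p-1}(\g-1),
\end{equation}
they proved that either $\gamma=0$, or $\cX$ is ordinary, attains (\ref{naka}), and is an unramified Galois cover of a curve of genus $p-1$. Numerically, their theorem concerns the \emph{spectrum}
$$\Sigma_p=\Big\{\frac{\g-1}{|S|}\ \Big|\ (\cX,S)\text{ as above, with }\gamma>0\Big\}\subseteq\Z[1/p].$$
It says that the minimum $1-\frac2p$ of $\Sigma_p$ is followed by a gap which extends to $1-\frac1p-\frac1{p^2}$. More recently, Tafazolian \cite{taf} found gaps in the genus just outside the range (\ref{gkhyp}), assuming that $S$ fixes a point and $\aut(\cX)$ does not.

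This raises three questions. Which curves appear when (\ref{gkhyp}) is relaxed? Where are the other gaps of $\Sigma_p$? Which restrictions on $\g$ survive where there are no gaps?

To state our answers we need one notion. An \emph{HKG-curve} for a $p$-group $I\ne1$ is an $I$-Galois cover of the projective line with a single branch point. Such a curve has zero $p$-rank. If $P\in\cX$ has non-trivial stabilizer $S_P$, then by Harbater and Katz--Gabber \cite{har,katz} the action of $S_P$ on the completed local ring at $P$ comes from a unique HKG-curve $\cY_P$. In terms of the ramification groups at $P$, its genus is
$$h_P=\textstyle\frac12\sum_{i\ge2}(|S_P^{(i)}|-1).$$

\begin{theorem}\label{struct}
If $|S|>\g-1$, then one of the following holds.
\begin{itemize}
\item[\rm(i)] $\gamma=0$, and $S$ fixes one point and is semiregular on the others.
\item[\rm(ii)] $\cX$ is ordinary, $\cX/S$ is an ordinary elliptic curve, and $S$ has one short orbit. For $P$ in this orbit, $h_P=0$, the group $E=S_P$ is elementary abelian, $S$ is generated by $E$ and one more element, and $\g-1=|S|-|S|/|E|$.
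\item[\rm(iii)] $\cX/S$ is rational, and $S$ has two short orbits, represented by points $P,Q$ with $h_P=0$. Put $E=S_P$, $I=S_Q$ and $h=h_Q$. Then $E$ is elementary abelian, $S=\langle E,I\rangle$, $|I|>|E|(h-1)$, and
$$\frac{\g-1}{|S|}=1-\frac1{|E|}+\frac{h-1}{|I|},\qquad \frac{\g-\gamma}{|S|}=\frac h{|I|}.$$
\end{itemize}
Conversely, let $E\neq1$ be an elementary abelian $p$-group. Every finite $p$-group generated by a copy of $E$ and one more element occurs in {\rm(ii)}. If $\cY$ is an HKG-curve of genus $h$ for a group $I$ with $|I|>|E|(h-1)$, then every finite $p$-group generated by copies of $E$ and $I$ occurs in {\rm(iii)}, with $\cY_Q\cong\cY$.
\end{theorem}

Theorem \ref{struct} follows from standard facts on $p$-covers. It shows that the remaining questions depend on the possible pairs $(h,|I|)$, and most of the paper is devoted to these pairs. The main results are the next three theorems.

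\begin{theorem}\label{spec}
The spectrum $\Sigma_p$ has the following properties.
\begin{itemize}
\item[\rm(a)] Its closure in $\mathbb R$ is $\{1-\frac1p-\frac1{p^a}\mid a\ge1\}\cup[1-\frac1p,\infty)$.
\item[\rm(b)] It contains every $\mu\in\Z[1/p]$ with $\mu\ge2p-\frac52$.
\item[\rm(c)] Every non-empty open subinterval of $(0,p-\frac52)$ contains an element of $\Z[1/p]$ which is not in $\Sigma_p$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{count}
Let $N_p(n)$ be the number of genera $\g$ of pairs $(\cX,S)$ with $\gamma>0$ and $|S|=p^n>\g-1$. For $n\ge2$,
$$2^{\lfloor n/2\rfloor-1}\le N_p(n)\le n\,(27/4)^n.$$
If $p\ge7$, the genera of the pairs with $\gamma>0$ and $|S|>\g-1$ form a set of natural density zero. If $p\ge13$, this remains true when $\gamma=0$ is allowed.
\end{theorem}

Both bounds for $N_p(n)$ are independent of $p$. For comparison, (\ref{gkhyp}) leaves a single genus for each $n$ when $\gamma>0$, namely the one with $\g-1=p^n-2p^{n-1}$. The last theorem shows that the $p$-adic digits of the genus are restricted for every action. For $N\in\Z$, let $\|N\|$ be the least value of $\sum|c_j|$ over all representations $N=\sum_{j\ge0} c_jp^j$ with $c_j\in\Z$.

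\begin{theorem}\label{digits}
For every pair $(\cX,S)$ with $|S|=p^n$, whatever the $p$-rank,
\begin{equation}\label{digitbound}
\|2\g-2\|\le(4n+2)\Big(\frac p{p-1}\Big)^2\Big(\frac{\g-1}{|S|}+1\Big).
\end{equation}
If $p\ge23$, then for all $\g$ outside a set of natural density zero, every $p$-group $S$ of automorphisms of a curve of genus $\g$ satisfies $|S|<\frac{16}{p-20}(\g-1)$.
\end{theorem}

So, for large $p$ and almost all genera, (\ref{naka}) improves by a factor of about $p/16$.

Theorem \ref{spec}(b) uses the tower $y_j^{p^2}-y_j=ty_{j-1}^p$, whose ramification is computed in Section \ref{tower}. The upper bounds in Theorems \ref{count} and \ref{digits} come from Proposition \ref{hassearf}, which bounds the denominator of an upper ramification jump in terms of the corresponding lower jump.

Some questions are left open. Theorem \ref{struct} takes HKG-curves as building blocks and does not classify them. We determine the closure of $\Sigma_p$, but we do not list its elements between $1-\frac1p$ and $2p-\frac52$, and we do not find the least threshold in Theorem \ref{spec}(b). For recent bounds on the full group $\aut(\cX)$, which is not considered here, see \cite{gkt,kt}.

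\section{Background and Preliminary Results}\label{back}
Our references are \cite[Chapter IV]{serre} for ramification and \cite[Chapter 11]{hkt} for automorphisms of curves. Write $\wp(z)=z^p-z$ and $F=\K((1/t))$. A \emph{local extension} is a Galois extension $L|F$ of degree $p^n>1$. It is totally ramified. Let $G$ be its group, $v$ the normalized valuation of $L$, and $\pi$ a uniformizer. For $\sigma\in G$ put $\xi_\sigma=\sigma(\pi)/\pi-1$, so that $v(\xi_\sigma-\xi_{\sigma'})=v(\xi_{\sigma^{-1}\sigma'})$.

Refine the ramification filtration to a chief series $G=H_0>H_1>\dots>H_n=1$. The \emph{lower jumps} $l_0\le\dots\le l_{n-1}$, counted with multiplicity, are given by $l_i=v(\xi_\sigma)$ for $\sigma\in H_i\setminus H_{i+1}$. They are positive, prime to $p$, and congruent to each other modulo $p$. With $l_{-1}=0$, the \emph{upper jumps} $w_0\le\dots\le w_{n-1}$ are given by
\begin{equation}\label{upper}
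p^iw_i=\sum_{j=0}^ip^{i-j}(l_j-l_{j-1}).
\end{equation}
The lower numbering passes to subgroups and the upper numbering passes to quotients. Hence the fixed field $F_i$ of $H_i$ has lower jumps $l_0,\dots,l_{i-1}$ over $F$, and $F_{i+1}|F_i$ has jump $l_i$. We abbreviate the largest jumps to $l=l_{n-1}$ and $w=w_{n-1}$, and put
\begin{equation}\label{D}
D=\sum_{\sigma\ne1}v(\xi_\sigma)=p^nw-l.
\end{equation}
The different exponent is $D+p^n-1$. Let $\delta$ be its quotient by $p^n$, and let $h$ be the genus of the HKG-curve of $L|F$. Then
\begin{equation}\label{delta}
\delta=w+1-\frac{l+1}{p^n}=(p-1)\sum_{i=0}^{n-1}(w_i+1)p^{i-n}=2+\frac{2(h-1)}{p^n}.
\end{equation}
In particular,
\begin{equation}\label{h}
2h=(p-1)\sum_{i=0}^{n-1}(w_i-1)p^i\ge(p-1)p^{n-1}(w-1).
\end{equation}
If $h=0$, all jumps equal $1$ and $G$ is elementary abelian. Every non-trivial elementary abelian $p$-group occurs in this way, as a group of translations of the line.

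Now let $\bar\cX=\cX/S$ have genus $\bar\g$ and $p$-rank $\bar\gamma$, and let $\bar P_1,\dots,\bar P_k$ be the branch points. Each $\bar P_i$ gives a local extension, with group $I_i$ and invariants $D_i,\delta_i,h_i$. The Hurwitz and Deuring--Shafarevich formulas read
\begin{align}
\frac{\g-1}{|S|}&=\bar\g-1+\frac12\sum_{i=1}^k\delta_i=\bar\g-1+k+\sum_{i=1}^k\frac{h_i-1}{|I_i|},\label{hur}\\
\frac{\gamma-1}{|S|}&=\bar\gamma-1+k-\sum_{i=1}^k\frac1{|I_i|}.\label{ds}
\end{align}
By (\ref{ds}), a Galois $p$-cover with $k\ge2$ has $\g\ge\gamma\ge2$.

The following local-global principle is essentially known; compare \cite{har,har2,katz}. We include the short proof. The symbol $\amalg$ denotes the free pro-$p$ product.

\begin{proposition}\label{free}
Let $\bar\cX$ be any curve, of $p$-rank $\bar\gamma$. Prescribe local extensions with groups $I_1,\dots,I_k$ at $k\ge1$ distinct points of $\bar\cX$. Let $\Gamma_0$ be the free pro-$p$ group of rank $\bar\gamma$, and put $\Gamma=\Gamma_0\amalg I_1\amalg\dots\amalg I_k$. The Galois $p$-covers of $\bar\cX$ which have the prescribed completions and no other branch points correspond bijectively to the open normal subgroups $N$ of $\Gamma$ meeting each $I_i$ trivially. The Galois group is $\Gamma/N$, and the image of $I_i$ is an inertia group over the $i$-th point.
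\end{proposition}
\begin{proof}
Let $R$ be the coordinate ring of the complement of the $k$ points, and let $\Pi$ be the pro-$p$ fundamental group of this affine curve. It is a free pro-$p$ group; see \cite[\S1.4]{katz}. Let $K_i$ be the completion of $\K(\bar\cX)$ at the $i$-th point, and $\Pi_i$ the Galois group of its maximal $p$-extension. On characters with values in $\F_p$, the maps $\Pi_i\to\Pi$ induce
$$R/\wp(R)\longrightarrow\textstyle\bigoplus_iK_i/\wp(K_i).$$
The kernel consists of the characters of $\pi_1^p(\bar\cX)$ and has dimension $\bar\gamma$. Since $\wp$ is surjective on each complete local ring, the cokernel is that of $\wp$ on $H^1(\bar\cX,\cO)$. This is zero, as $\K$ is algebraically closed.

Lift $\bar\gamma$ generators of $\pi_1^p(\bar\cX)$ to $\Pi$. The resulting map $\Gamma_0\amalg\Pi_1\amalg\dots\amalg\Pi_k\to\Pi$ is bijective on characters, hence on Frattini quotients. So it is surjective, and it has a section because $\Pi$ is free. The section is surjective on Frattini quotients, so the map is an isomorphism. It remains to factor out the closed normal subgroup generated by the kernels of the maps $\Pi_i\to I_i$.
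\end{proof}

Taking $\Gamma/N=I_1\times\dots\times I_k$ shows that any prescribed local extensions are realized by some cover.

We return to a local extension $L|F$. Write $z\in L^*$ as a Laurent series $z(\pi)$ over $\K$, and put
$$\Phi_z(\xi)=\frac{z(\pi(1+\xi))}{z}-1\in\cO_L[[\xi]].$$
Then $\Phi_z(\xi_\sigma)=\sigma(z)/z-1$ for $\sigma\in G$.

\begin{lemma}\label{weier}
If $v(z)\ne0$ and $p^s$ exactly divides $v(z)$, then $\Phi_z$ is the product of a unit of $\cO_L[[\xi]]$ and a monic polynomial of degree $p^s$. For $z=t$, this polynomial is $\prod_{\sigma\in G}(\xi-\xi_\sigma)$.
\end{lemma}
\begin{proof}
Modulo $\pi$, the series $\Phi_z$ is $(1+\xi)^{v(z)}-1$, which has order $p^s$ in $\xi$. The Weierstrass preparation theorem gives the first claim. For $z=t$ the degree is $p^n$, and the $\xi_\sigma$ are $p^n$ distinct roots.
\end{proof}

\section{Proof of Theorem \ref{struct}}
Assume that $|S|>\g-1$, so that the left side of (\ref{hur}) lies in $(0,1)$. It is not an integer, hence $k\ge1$. Since $\frac12\delta_i\ge1-\frac1p\ge\frac23$, we have $\bar\g+\frac23k<2$. Thus $(\bar\g,k)$ is $(0,1)$, $(1,1)$ or $(0,2)$.

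If $k=1$ and $\bar\gamma=0$, then (\ref{ds}) gives $\gamma-1=-[S:I_1]$. So $\gamma=0$ and $S=I_1$, which is (i).

If $k=1$ and $\bar\gamma=\bar\g=1$, then (\ref{hur}) forces $h_1=0$. The right sides of (\ref{hur}) and (\ref{ds}) both equal $1-1/|I_1|$, and we are in case (ii).

If $k=2$ and $\bar\g=0$, the hypothesis becomes
$$\frac{h_1-1}{|I_1|}+\frac{h_2-1}{|I_2|}<0.$$
After renumbering, this means that $h_1=0$ and $|I_2|>|I_1|(h_2-1)$. The formulas in (iii) follow from (\ref{hur}) and (\ref{ds}).

By Proposition \ref{free}, $S$ is a quotient of $\Z_p\amalg E$ in case (ii), and of $E\amalg I$ in case (iii). This gives the claims on generators. The choice of points in the short orbits does not matter, because conjugate subgroups have the same image in the Frattini quotient of $S$. The converse follows from Proposition \ref{free}, applied to an ordinary elliptic curve with one point and to the line with two points. \qed

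\begin{rem}
In case (iii), let $N_0$ be the kernel of $E\amalg I\to E\times I$, and let $\cZ$ be the corresponding curve. It is the fibre product of $\cY_Q$ and the rational curve $\cY_P$ over $\cX/S$. If $\cX$ corresponds to $N$, then $N\cap N_0$ gives a curve which is an unramified Galois $p$-cover of both $\cX$ and $\cZ$.

Under (\ref{gkhyp}) and for $\gamma>0$, only case (iii) with $h=0$ and $|E|=|I|=p$ is possible. Then either $|S|=p$ and $\g=p-1$, or exactly $p-1$ maximal subgroups of $S$ contain neither $E$ nor $I$. These subgroups are semiregular and have ordinary quotient curves of genus $p-1$. This recovers \cite[Theorem 1.1]{gk}.
\end{rem}

\section{Infinite Families of Examples}
The HKG-curves of this section come from spaces of polynomials which are stable under translations modulo $\wp$. Such constructions are familiar from the theory of big actions \cite{lm,mr}.

\begin{lemma}\label{poly}
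Let $q>1$ be a power of $p$. Let $M\subset\K[x]$ be a finite $\F_p$-subspace whose non-zero elements have degree prime to $p$. Assume that $f(x+c)\in M+\wp(\K[x])$ for all $f\in M$ and $c\in\F_q$. Then $\K(x,\wp^{-1}(M))$, regarded as an extension of $\K(t)$ with $t=x^q-x$, defines an HKG-curve for a group of order $q|M|$. Its genus $h$ satisfies
$$2h=\sum_{0\ne f\in M}(\deg f-1).$$
\end{lemma}
\begin{proof}
We have $M\cap\wp(\K(x))=0$. By Artin--Schreier theory, the field is Galois of degree $|M|$ over $\K(x)$, and the translations $x\mapsto x+c$ with $c\in\F_q$ extend to it. So it is Galois over $\K(t)$, and only $t=\infty$ is a branch point. The conductor-discriminant formula gives $2h-2=-2|M|+\sum_{f\ne0}(\deg f+1)$.
\end{proof}

\begin{proposition}\label{dense}
The numbers $(h-1)/|I|$ attached to HKG-curves accumulate at every point of $[0,\infty)$.
\end{proposition}
\begin{proof}
For $m$ prime to $p$, let $M$ be the $\F_q$-span of the monomials $x^j$ with $1\le j\le m$ and $p\nmid j$. Every polynomial over $\F_q$ of degree at most $m$ lies in $M+\wp(\K[x])$, so Lemma \ref{poly} applies. The proportion of elements of $M$ of degree $m$ is $1-1/q$. Hence
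$$\Big(1-\frac1q\Big)\frac{m-1}{2q}\le\frac h{|I|}\le\frac{m-1}{2q}.$$
Now let $q\to\infty$, with $m/(2q)$ tending to any given positive number.
\end{proof}

The next family adapts the fibre products which van der Geer and van der Vlugt \cite{vv} used to construct supersingular curves with prescribed digits in the genus. See \cite[Corollary 2.6]{pries} for the version of Karemaker and Pries in odd characteristic. Here the order of the group must be prescribed as well.

\begin{proposition}\label{binary}
Let $N\ge1$, $n\ge2N$ and $J\subseteq\{1,\dots,N\}$. There is a local extension of degree $p^n$ with
$$h=\frac{p-1}2\sum_{j\in J}p^{n-j},\qquad\text{that is,}\qquad\delta=2-\frac2{p^n}+(p-1)\sum_{j\in J}p^{-j}.$$
\end{proposition}
\begin{proof}
Let $J=\{j_1<\dots<j_r\}$, and put $e=n-r$, $q=p^e$ and $k_i=j_i-i$. Then $r\le e$ and $0\le k_1\le\dots\le k_r\le N-r$, so that $2k_i<e$ for each $i$. Choose $c_1,\dots,c_r\in\F_q$ linearly independent over $\F_p$, and let $M$ be the $\F_p$-span of the polynomials
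$$f_i=c_ix^{1+p^{e-k_i}}-c_i^{p^{k_i}}x^{1+p^{k_i}}.$$
Modulo $\wp(\K[x])$, we have $f_i\equiv(c_ix)^{p^{k_i}}(x^q-x)$. A translation by an element of $\F_q$ changes the latter polynomial by $a(x^q-x)=(ax)^q-ax$ for some $a\in\F_q$, and this lies in $\wp(\K[x])$.

A combination of $f_1,\dots,f_r$ whose first non-zero coefficient is that of $f_i$ has degree $1+p^{e-k_i}$. There are $(p-1)p^{r-i}$ such combinations. So Lemma \ref{poly} applies, and it gives a group of order $p^n$ with
$$2h=(p-1)\sum_{i=1}^rp^{r-i+e-k_i}=(p-1)\sum_{i=1}^rp^{n-j_i}.\qedhere$$
\end{proof}

\section{A tower with bounded ramification}\label{tower}
Proposition \ref{binary} controls the leading digits of $\delta$, but it leaves the term $-2/p^n$. To realize a ratio exactly, we must cancel such terms by means of a local extension of large degree and bounded $\delta$.

Let $\deg$ be the negative of the valuation of an algebraic closure $\bar F$ of $F$, normalized by $\deg t=1$. Let $L|F$ be a local extension. Consider the homomorphism $\tau:L\to L[[\xi]]$ given by $\tau(z)=z(\pi(1+\xi))$, and put $\epsilon=\tau(t)-t=t\Phi_t(\xi)$. By Lemma \ref{weier}, $\Phi_t$ has a simple zero at $0$, so $L[[\xi]]=L[[\epsilon]]$. For $f\in F$ we have $\tau(f)=f(t+\epsilon)$.

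For a rational number $\rho\ge0$, let $\cA_\rho$ be the ring of series $\sum a_i\epsilon^i\in L[[\epsilon]]$ with $\deg a_i-i\rho\to-\infty$. It contains $\tau(F)$. It is complete for the Gauss valuation $-\deg_\rho$, where $\deg_\rho(\sum a_i\epsilon^i)=\max_i(\deg a_i-i\rho)$. A series in $\cA_\rho$ with $\deg_\rho\le0$ has a \emph{reduction} in $\K[X]$, obtained by substituting $\epsilon=\lambda X$ for a fixed $\lambda\in\bar F$ of degree $-\rho$ and reducing the coefficients.

The next lemma is a form of the known description of the largest upper jump by the splitting of discs; compare \cite{as}.

\begin{lemma}\label{radius}
We have $\tau(L)\subseteq\cA_\rho$ if and only if $\rho>w-1$.
\end{lemma}
\begin{proof}
As $L=F[\pi]$, it suffices to consider $\tau(\pi)$. Put $\xi=\pi^lX$. By Lemma \ref{weier} and (\ref{D}), $\epsilon=\lambda P(X)$, where $\lambda\in L$ has degree $1-w$ and
$$P(X)=X\,U(\pi^lX)\prod_{\sigma\ne1}(1-\pi^lX/\xi_\sigma)$$
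for some $U\in1+\xi\cO_L[[\xi]]$. So $P=X+\cdots$ has integral coefficients, and modulo $\pi$ it is a polynomial of degree greater than $1$. Its compositional inverse $P^{-1}$ therefore has integral coefficients and is not a polynomial modulo $\pi$. Thus infinitely many coefficients of $P^{-1}$ are units. The claim follows from $\tau(\pi)=\pi+\pi^{l+1}P^{-1}(\epsilon/\lambda)$.
\end{proof}

Choose a solution in $\bar F$ of the system
\begin{equation}\label{system}
y_0=1,\qquad y_j^{p^2}-y_j=t\,y_{j-1}^p\quad(j\ge1),
\end{equation}
and put $L_m=F(y_1,\dots,y_m)$, with $L_0=F$. By induction, $\deg y_j^p=\theta_j$, where $\theta_0=0$ and $\theta_j=p^{-1}+\dots+p^{-j}$. For $m\ge1$ put
$$\rho_m=\theta_{\lfloor(m-1)/2\rfloor}+\theta_{\lfloor m/2\rfloor}.$$
Then $\rho_1=0$ and $\rho_{m+1}-\rho_m=p^{-\lceil m/2\rceil}$.

We compute the jumps from a Frobenius equation, in the spirit of Abrashkin's non-abelian Artin--Schreier theory \cite{abr}. Let $\varphi$ act on series in a new variable $T$ by raising their coefficients to the $p$-th power. Put $y=\sum y_jT^j$ and $y^*=y(-T)$, and choose $\iota\in\K^*$ with $\iota^p=-\iota$. Then (\ref{system}) gives
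$$\varphi Y=AY,\qquad\text{where}\quad Y=\begin{pmatrix}y&\iota y^*\\ \varphi y&-\iota\varphi y^*\end{pmatrix},\quad A=\begin{pmatrix}0&1\\1&tT\end{pmatrix}.$$
The determinant $\Delta$ of $Y$ has constant term $-2\iota$ and satisfies $\varphi\Delta=-\Delta$. Hence $\Delta$ is a unit of $\K[[T]]$.

\begin{lemma}\label{galois}
Let $m\geq 1$. Every solution $(y_j')$ of {\rm(\ref{system})} satisfies $y_m'-y_m\in L_{m-1}$, and $L_m|F$ is a local extension. The map $\sigma\mapsto\sigma(y_m)-y_m$ embeds $\Gal(L_m|L_{m-1})$ in $\F_{p^2}$. For even $m$, this group has order at most $p$.
\end{lemma}
\begin{proof}
Let $Y'$ be the matrix of the second solution. Then $Y^{-1}Y'$ is fixed by $\varphi$, so its entries lie in $\F_p[[T]]$. It is also the identity modulo $T$. This proves the first claim, and it follows that $L_m|F$ is Galois. The embedding is clear from (\ref{system}). So $[L_m:F]$ is a power of $p$, and it exceeds $1$ because $\deg y_1=p^{-2}$. For even $m$, the coefficient of $T^m$ in $\Delta$ lies in $-2\iota(y_m^p+y_m)+L_{m-1}$. Hence $y_m^p+y_m\in L_{m-1}$.
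\end{proof}

\begin{lemma}\label{top}
The largest upper jump of $L_m|F$ is $1+\rho_m$.
\end{lemma}
\begin{proof}
Take $L=L_m$ and work modulo $T^{m+1}$. Let $\tau$ fix $T$, and let $\varphi$ act on $L[[\epsilon]]$ as the $p$-th power map, so that $\tau$ and $\varphi$ commute. Write
$$Z=Y^{-1}\tau(Y)=\sum_{j=0}^mZ_jT^j.$$
Then $Z_0=1$, and $Z_j\equiv0\pmod\epsilon$ for $j\ge1$. Moreover, $\tau(L)\subseteq\cA_\rho$ if and only if the entries of all the $Z_j$ lie in $\cA_\rho$.

With the usual matrix unit $e_{12}$, we have $\tau(A)=A(1+\epsilon Te_{12})$. Therefore $\varphi Z=(1+\epsilon B)Z$, where, denoting the second row of $Y$ by $(c,d)$,
$$B=\sum_{j\ge1}B_jT^j=TY^{-1}e_{12}Y=\frac T\Delta\begin{pmatrix}cd&d^2\\-c^2&-cd\end{pmatrix}.$$
The sequence $(\theta_i)$ is strictly concave. So the maximum of $\theta_i+\theta_{i'}$ subject to $i+i'=j-1$ is $\rho_j$, and it is attained only when $|i-i'|\le1$. As $p$ is odd, the coefficient of $T^{j-1}$ in $c^2$ has degree exactly $\rho_j$. Since the $\rho_j$ increase strictly and $\Delta\in\K[[T]]^*$, every entry of $B_j$ has degree at most $\rho_j$, with equality for the lower left entry. Comparing coefficients in $\varphi Z=(1+\epsilon B)Z$ gives
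\begin{equation}\label{Z}
\varphi Z_j-Z_j=\epsilon B_j+\sum_{0<i<j}\epsilon B_iZ_{j-i}.
\end{equation}

If $r\in\epsilon\cA_\rho$ and $\deg_\rho r<0$, then the only solution of $z^p-z=r$ in $\epsilon L[[\epsilon]]$ is $z=-\sum_{i\ge0} r^{p^i}$. It lies in $\cA_\rho$, and $\deg_\rho z<0$. By (\ref{Z}) and induction on $j$, whenever $\rho>\rho_j$ the entries of $Z_j$ lie in $\cA_\rho$ and have negative $\deg_\rho$. Hence $\tau(L)\subseteq\cA_\rho$ for all $\rho>\rho_m$.

Now take $\rho=\rho_m$ and $j=m$. The lower left entry of the right side of (\ref{Z}) reduces to a polynomial of degree $1$. If the lower left entry $z$ of $Z_m$ were in $\cA_\rho$, then $\deg_\rho z\le0$, and its reduction $\bar z\in\K[X]$ would make $\bar z^p-\bar z$ a polynomial of degree $1$. This is impossible. The claim now follows from Lemma \ref{radius}.
\end{proof}

\begin{proposition}\label{jumps}
The upper jumps of $L_m|F$ are $1+\rho_j$ for $1\le j\le m$, with multiplicity $2$ for odd $j$ and $1$ for even $j$. The largest lower jump is $1+p+\dots+p^{m-1}$.
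\end{proposition}
\begin{proof}
By Lemma \ref{top}, the last non-trivial ramification group $H$ of $L_m|F$ is contained in $\Gal(L_m|L_{m-1})$. For even $m$, Lemma \ref{galois} shows that both groups have order $p$.

Let $m$ be odd. Take $\zeta\in\F_{p^2}$ of order $p+1$, and extend the automorphism $t\mapsto\zeta t$ of $F$ to an automorphism $\kappa$ of $\bar F$. Put $y_j'=\kappa(y_j)$ for even $j$, and $y_j'=\zeta^{-1}\kappa(y_j)$ for odd $j$. This is again a solution of (\ref{system}). By Lemma \ref{galois}, $\kappa$ preserves every $L_j$, and $\kappa(y_m)\in\zeta y_m+L_{m-1}$. Hence $\sigma\mapsto\kappa^{-1}\sigma\kappa$ acts on $\Gal(L_m|L_{m-1})\subseteq\F_{p^2}$ as multiplication by $\zeta$. It preserves $H$, because $\kappa$ preserves the valuation. As $\zeta\notin\F_p$, both groups are all of $\F_{p^2}$.

The first claim follows by induction on $m$. In particular, $[L_m:F]=p^{m+\lceil m/2\rceil}$. By (\ref{upper}), the largest lower jump increases by $[L_m:F](\rho_{m+1}-\rho_m)=p^m$ from $L_m$ to $L_{m+1}$. This proves the second claim.
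\end{proof}

\begin{corollary}\label{cancel}
For every $N\ge1$, there is a local extension with
$$\delta=(p+2)(1-p^{-N})+\frac{2(p-1)}{p^{3N+1}}.$$
\end{corollary}
\begin{proof}
By Proposition \ref{jumps}, $L_{2N}|F$ has degree $p^{3N}$ and largest jumps
$$w=\frac{p+1}{p-1}(1-p^{-N}),\qquad l=\frac{p^{2N}-1}{p-1}.$$
The tame base change to $F(t^{1/(p-1)})\cong F$ preserves the degree and multiplies all jumps by $p-1$. By (\ref{delta}), the resulting local extension has $\delta=(p+2)(1-p^{-N})$. All its upper jumps are at least $p-1>1$.

Form the compositum with an extension of degree $p$ and jump $1$. Since the upper numbering passes to quotients, the compositum has degree $p^{3N+1}$, and its upper jumps are $1$ followed by the previous ones. This adds the single term $2(p-1)p^{-3N-1}$ to the sum in (\ref{delta}).
\end{proof}

\section{Proof of Theorem \ref{spec}}
(a) By Theorem \ref{struct}, a ratio less than $1-\frac1p$ can only arise in case (iii) with $h=0$ and $1/|E|+1/|I|>1/p$. Then one of $E$ and $I$ has order $p$, so the ratio is $1-\frac1p-\frac1{p^a}$ with $a\ge1$. All these values occur, by the converse in Theorem \ref{struct}.

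Next, apply Proposition \ref{free} to the line with two points. At one point take an extension of degree $p$ with jump $1$. At the other take an arbitrary local extension, with invariants $I$ and $h$. By (\ref{hur}), $1-\frac1p+\frac{h-1}{|I|}\in\Sigma_p$. These numbers accumulate at every point of $[1-\frac1p,\infty)$, by Proposition \ref{dense}.

\medskip
(b) Let $\mu\ge2p-\frac52$, and choose $N\ge1$ with $\mu\in p^{-N}\Z$. The number $\frac12(1-p^{-N})$ also lies in $p^{-N}\Z$, and $\frac{p-1}2$ is invertible modulo $p^N$. So there are an integer $\bar\g$ and a number $\eta\in p^{-N}\Z\cap[0,1)$ such that
\begin{equation}\label{target}
\mu=\bar\g+p-2+\frac{p+2}2(1-p^{-N})+\frac{p-1}2\,\eta.
\end{equation}
Here $\bar\g>\mu-2p+\frac32\ge-1$, so $\bar\g\ge0$. Write $\eta=\sum_{j=1}^Na_jp^{-j}$ with $0\le a_j\le p-1$. For $1\le i\le p-1$, let $J_i=\{j\mid a_j\ge i\}$.

Choose $p$ points on a curve of genus $\bar\g$. At the $i$-th point, for $i<p$, prescribe the extension of Proposition \ref{binary} with $J=J_i$ and $n=3N+1$. At the last point, prescribe the extension of Corollary \ref{cancel}. The terms with denominator $p^{3N+1}$ cancel, and
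$$\sum_{i=1}^p\delta_i=2(p-1)+(p-1)\eta+(p+2)(1-p^{-N}).$$
Proposition \ref{free} provides a Galois $p$-cover with these completions and no other branch points. It has $\g\ge\gamma\ge2$. By (\ref{hur}) and (\ref{target}), its ratio is $\mu$.

\medskip
(c) Let $0<\alpha<\beta<p-\frac52$. For every large $N$, the interval $(\alpha,\beta)$ contains a number $\mu=a/p^N$ whose numerator satisfies
$$a\equiv-2\pmod{\textstyle\frac{p-1}2},\qquad 2a\equiv-1\pmod p.$$
Suppose that $\mu=(\g-1)/|S|$ for some pair $(\cX,S)$. By (\ref{delta}), every $\delta_i$ lies in $(p-1)\Z[1/p]$. So (\ref{hur}) gives $\bar\g\equiv a+1\equiv-1$ modulo $\frac{p-1}2$. Hence $\bar\g\ge\frac{p-3}2$, and
$$\textstyle\sum_i\delta_i=2\mu+2-2\bar\g<2\beta+5-p<p.$$
Let $p^n$ be the largest order of a point stabilizer in $S$. Then $n\ge N$, because $2\mu p^n$ is an integer by (\ref{hur}). Let $m$ be the sum of the numbers $l_0+1$ over the branch points whose inertia groups have order $p^n$. By (\ref{delta}), $m(1-p^{-n})\le\sum_i\delta_i$. So $2\le m\le p-1$ once $N$ is large in terms of $\beta$.

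Since $l\equiv l_0\pmod p$ at each branch point, (\ref{delta}) and (\ref{hur}) yield $2\mu p^n\equiv-m\pmod p$. But $2\mu p^n=2ap^{n-N}$ is congruent to $0$ or $-1$. This contradiction shows that $\mu\notin\Sigma_p$. \qed

\section{The denominators of the upper jumps}
Let $L|F$ be a local extension of degree $p^n$, with the notation of Section \ref{back}. If $G$ is abelian, the $w_i$ are integers by the Hasse--Arf theorem. This fails for non-abelian groups (see \cite{ek}), and (\ref{upper}) only shows that $p^iw_i$ is an integer. We prove that this integer is divisible by a power of $p$ of size at least about $l_i/w$. As in Sen's proof of the Hasse--Arf theorem \cite{sen}, the starting point is to compare $v(\sigma(z)/z-1)$ with the power of $p$ dividing $v(z)$.

\begin{lemma}\label{moved}
Let $z\in L^*$, and assume that $p^s$ exactly divides $v(z)$, where $s<n$. Then $v(\sigma(z)/z-1)\le p^sw_s$ for some $\sigma\in G$.
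\end{lemma}
\begin{proof}
Extend $v$ to $\bar F$. Let $\alpha$ run over the $p^s$ roots, with multiplicity, of the polynomial in Lemma \ref{weier}. For each $\alpha$, choose $\sigma_\alpha\in G$ which maximizes $v(\xi_{\sigma_\alpha}-\alpha)$. By the ultrametric inequality, every $\sigma\in G$ satisfies
$$v(\sigma(z)/z-1)=\sum_\alpha v(\xi_\sigma-\alpha)\le\sum_\alpha v(\xi_\sigma-\xi_{\sigma_\alpha}).$$
Let $n_j$ be the number of $\alpha$ with $\sigma_\alpha\in\sigma H_j$. Each coset of $H_j$ splits into $p$ cosets of $H_{j+1}$. Choosing the least occupied coset at each step, we find $\sigma$ with $n_j\le p^{s-j}$ for $0\le j\le s+1$. Then $n_{s+1}=0$, and the last sum equals $\sum_{j=0}^sn_j(l_j-l_{j-1})$. By (\ref{upper}), this is at most $p^sw_s$.
\end{proof}

\begin{proposition}\label{hassearf}
Assume that $w_i$ is not an integer, and let $p^s$ exactly divide $p^iw_i$. Then
$$(p-1)\,l_i<p^{s+1}w_s.$$
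\end{proposition}
\begin{proof}
We have $0\le s<i$. In this proof, $v$, $\pi$ and $D$ refer to $F_i|F$. By (\ref{upper}) and (\ref{D}), $D+l_i=p^iw_i$. The derivation $\partial=t\,d/dt$ extends to $F_i$ and commutes with $\Gal(F_i|F)$. The different exponent $D+p^i-1$ is the valuation of $d(t^{-1})/d\pi$, so $v(t^{-1}dt/d\pi)=D-1$. Therefore, for $u\in F_i$,
\begin{equation}\label{deriv}
v(\partial u)\ge v(u)-D,\quad\text{with equality if }p\nmid v(u).
\end{equation}

Write $F_{i+1}=F_i(y)$, where $y^p-y=f\in F_i$ and $v(f)=-l_i$. Put $z=\partial f$. By (\ref{deriv}), $v(z)=-l_i-D=-p^iw_i$.

Let $\sigma\in\Gal(F_{i+1}|F)$. The subgroup $H_i/H_{i+1}$ is normal of order $p$, hence central, and so $u=\sigma(y)-y$ lies in $F_i$. Now $u^p-u=\sigma(f)-f$ has valuation greater than $-l_i$. Hence $v(u)>-l_i/p$. Applying $\partial$ gives $\sigma(z)-z=-\partial u$. By (\ref{deriv}),
$$v(\sigma(z)/z-1)>(1-1/p)\,l_i.$$
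As this holds for every $\sigma$, the claim follows from Lemma \ref{moved} applied to $F_i|F$.
\end{proof}

\begin{proposition}\label{few}
Let $b$ be a positive integer. Consider the local extensions of degree $p^n$ with $\frac p{p-1}w\le b$.
\begin{itemize}
\item[\rm(i)] They have at most $\binom{(b+1)n-1}n$ different sequences of jumps.
\item[\rm(ii)] Each of them satisfies $\|D\|\le2bn$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $a_i=p^iw_i$ and $a_{-1}=0$. By (\ref{upper}),
\begin{equation}\label{rec}
a_i=pa_{i-1}+l_i-l_{i-1}.
\end{equation}
Let $\lambda_i$ be the least non-negative integer with $l_i<bp^{\lambda_i}$. The $\lambda_i$ are non-decreasing, and $\lambda_i\le i$ because $l_i\le a_i<bp^i$. We claim that $p^{\lambda_i}$ divides $a_i$. This is clear if $w_i$ is an integer. Otherwise, Proposition \ref{hassearf} gives $l_i<bp^s$, where $p^s$ exactly divides $a_i$, and so $\lambda_i\le s$.

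(i) The pairs $(\lambda_i,\lfloor l_i/p^{\lambda_i}\rfloor)$ form a lexicographically non-decreasing sequence of length $n$ in $\{0,\dots,n-1\}\times\{0,\dots,b-1\}$. There are $\binom{bn+n-1}n$ such sequences. Each determines the $l_i$ recursively, because (\ref{rec}) and the claim give $l_i\equiv l_{i-1}-pa_{i-1}\pmod{p^{\lambda_i}}$.

(ii) Let $r_i$ be the least non-negative residue of $pa_{i-1}$ modulo $p^{\lambda_i}$. By (\ref{rec}) and the claim, there is an integer $c_i$ with
$$l_i-l_{i-1}+r_i=c_ip^{\lambda_i},\qquad a_i=(pa_{i-1}-r_i)+c_ip^{\lambda_i}.$$
The first equation shows that $0\le c_i\le b$. Let $s_p$ denote the sum of the digits in base $p$. The second equation shows that $s_p(a_i)\le s_p(a_{i-1})-s_p(r_i)+c_i$. Summing over $i$, we get
$$s_p(a_{n-1})+\sum_is_p(r_i)\le\sum_ic_i\le bn.$$
Finally, (\ref{D}) gives $D=pa_{n-1}-l_{n-1}=pa_{n-1}+\sum_ir_i-\sum_ic_ip^{\lambda_i}$. Hence $\|D\|\le2bn$.
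\end{proof}

\section{Proof of Theorem \ref{count}}
For $J\subseteq\{2,\dots,\lfloor n/2\rfloor\}$, Proposition \ref{binary} gives an HKG-curve with $|I|=p^n$ and $h<p^{n-1}$. Apply the converse in Theorem \ref{struct}, with $S=I$ and with $E$ a subgroup of order $p$. We obtain a curve of positive $p$-rank and genus $p^n-p^{n-1}+h\le p^n$. Distinct sets $J$ give distinct genera, and the lower bound follows.

The upper bound is trivial for $p\le5$, since $N_p(n)\le p^n$. Let $p\ge7$. Case (ii) of Theorem \ref{struct} contributes at most $n$ genera. In case (iii), the genus is determined by $|E|$, by $|I|=p^m$ and by $h$, and we have $h\le p^{m-1}$. By (\ref{h}), the largest upper jump at $Q$ is at most $\frac{p+1}{p-1}$. So Proposition \ref{few}(i) applies with $b=2$. It leaves at most
$$\binom{3m-1}m=\frac23\binom{3m}m\le\frac23\Big(\frac{27}4\Big)^m$$
values of $h$. Therefore
$$N_p(n)\le n\Big(1+\frac23\sum_{m=1}^n\Big(\frac{27}4\Big)^m\Big)\le n\Big(\frac{27}4\Big)^n.$$

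If $\g\le x$ and $|S|>\g-1$, we may pass to a subgroup and assume that $\g-1<|S|\le px$. So the number of genera up to $x$ with $\gamma>0$ is at most $\sum_{p^n\le px}N_p(n)$. This is $o(x)$, because $27/4<p$.

Finally, let $p\ge13$, $\gamma=0$ and $|S|=p^n>\g-1$. If $\cX/S$ is elliptic, then (\ref{hur}) gives $\g=p^n$. Otherwise $\cX$ is an HKG-curve for $S$ with $h=\g\le p^n$, and (\ref{h}) gives $w\le\frac{3p-1}{p-1}$. Now Proposition \ref{few}(i) applies with $b=4$, and it leaves at most $\binom{5n-1}n\le(5^5/4^4)^n$ genera. As $5^5/4^4<13$, the same summation shows that these genera have density zero. \qed

\section{Proof of Theorem \ref{digits}}
By (\ref{hur}),
$$2\g-2=p^n(2\bar\g-2+k)+\sum_{i=1}^k[S:I_i](D_i-1).$$
Let $b_i=\lceil\frac p{p-1}w\rceil$, where $w$ is the largest upper jump over $\bar P_i$. By (\ref{delta}),
$$\textstyle2\le b_i\le\frac p{p-1}(w+1)\le\big(\frac p{p-1}\big)^2\delta_i.$$
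Also $|2\bar\g-2+k|\le2\bar\g+k$, since $\bar\g$ and $k$ are not both zero. Proposition \ref{few}(ii) now gives
$$\|2\g-2\|\le2\bar\g+2k+2n\sum_ib_i\le(2n+1)\Big(\frac p{p-1}\Big)^2\Big(2\bar\g+\sum_i\delta_i\Big).$$
By (\ref{hur}), this is (\ref{digitbound}).

For an integer $N$ with $p$-adic digits $a_j\in\{0,\dots,p-1\}$, put $\omega(N)=\sum_j\min(a_j,p-1-a_j)$. The sum is finite, also for negative $N$. Adding a power of $p$ turns some digits $p-1$ into $0$ and increases at most one digit by $1$, so it changes $\omega$ by at most $1$. Hence $\|N\|\ge\omega(N)$. The mean of $\min(a,p-1-a)$ over $0\le a<p$ is $(p-1)^2/(4p)$. By the law of large numbers, for each $\varepsilon>0$,
\begin{equation}\label{typical}
\|2\g-2\|\ge\Big(\frac{(p-1)^2}{4p}-\varepsilon\Big)\log_p\g
\end{equation}
for all $\g$ outside a set of density zero.

Let $p\ge23$, let $\g$ be large, and suppose that $|S|\ge\frac{16}{p-20}(\g-1)$. Replace $S$ by a smallest subgroup with this property, so that $n=\log_p\g+O(1)$. Then (\ref{digitbound}) gives
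$$\|2\g-2\|\le\frac{p^2(p-4)}{4(p-1)^2}\log_p\g+O(1),$$
where the implied constants depend only on $p$. Since $p^3(p-4)<(p-1)^4$, this contradicts (\ref{typical}) for a sufficiently small $\varepsilon$ depending only on $p$. So such genera form a set of density zero. \qed

\end{document}
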